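\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sa}{\mathrm{sa}}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rr}{rr}

\newtheorem*{thm}{Theorem}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\newtheorem*{lemC}{Lemma C}
\newtheorem*{lemD}{Lemma D}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{ex}{Example}

\title{The generator rank of a direct sum is the maximum of the ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We confirm Thiel's conjecture that $\gr(A\oplus B)=\max\{\gr(A),\gr(B)\}$ for all $\textup{C}^*$-algebras $A$ and $B$, so the generator rank is a noncommutative dimension theory. The proof combines functional calculus along a staircase with general position arguments for algebras of finite real rank.
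\end{abstract}

\maketitle

The generator rank, introduced by Thiel in \cite{Thi:gr}, measures how many elements in general position it takes to generate a C$^*$-algebra: a separable algebra $A$ has $\gr(A)\le n$ precisely when the generating tuples are dense in $A_{\sa}^{n+1}$. Unlike the minimal number of generators, it behaves well under passing to ideals and to inductive limits. In fact, it is known to satisfy all axioms for a noncommutative dimension theory in the sense of \cite{Thi:typeI}, except for the one which looks the most innocent:
\[
\gr(A\oplus B)=\max\{\gr(A),\gr(B)\}.
\]
Thiel conjectured this formula, and verified it for algebras of real rank zero and for homogeneous algebras; see the arXiv version of \cite{Thi:gr}. Later he proved it whenever one summand is subhomogeneous \cite[Proposition~5.8]{Thi:sub}. In this paper we prove it in general.

Here is why there is something to prove. If $a$ generates $A$ and $b$ generates $B$, then $a\oplus b$ generates $A\oplus B$ unless $A$ and $B$ have a common quotient in which $a$ and $b$ become equal. So the task is to move two tuples apart, and all we are given is that each of them can be moved off itself. For $C(X)$ and $C(Y)$ this is the classical problem of making the images of two compact spaces in Euclidean space disjoint. In the noncommutative setting the common quotients may be arbitrary simple algebras, they may occur in infinite dimensional families, and they may be limits of matrix quotients of unbounded size. In particular, one cannot just count parameters.

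Our way around this imitates the familiar device of pushing two spaces onto dual skeleta. We deform one generator of $A$ along a staircase function. If the tuples cannot be moved apart, then in the limit the vertical steps produce eigenspaces for a generator of $A$, and the horizontal steps produce eigenspaces for a generator of $B$. Using finiteness of the real rank, we show that in infinite dimensional simple quotients the eigenspaces of a generic element are too small for this. Matrix quotients are excluded beforehand, using a part of the tuples which the deformation leaves alone.\\

We start by collecting the known facts we need, and by describing the staircase. Next comes a perturbation lemma for algebras of finite real rank. We apply it first to infinite dimensional simple quotients and then to matrix quotients. A fourth lemma carries out the deformation, and the theorem follows by Baire category.\\

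We use the following results of Thiel.
\begin{enumerate}[label=(T\arabic*)]
\item For separable $A$, we have $\gr(A)\le n$ if and only if the generating tuples form a dense $G_\delta$-subset of $A_{\sa}^{n+1}$; see \cite[Theorem~3.4]{Thi:gr}.
\item $\rr(A)\le\gr(A)$; see \cite[Proposition~3.10]{Thi:gr}.
\item The generator rank is unchanged by unitisation, and does not increase when passing to ideals or quotients. Moreover, $\gr(A)\le n$ if and only if every finite subset of $A$ lies in a separable subalgebra of generator rank at most $n$; see \cite{Thi:gr}.
\item The formula above holds if $B$ is subhomogeneous; see \cite[Proposition~5.8]{Thi:sub}.
\end{enumerate}
Here $\rr$ is the real rank of \cite{BP}: a unital algebra has $\rr(A)\le n$ if the tuples $(s_0,\ldots,s_n)$ with $\sum_j s_j^2$ invertible are dense in $A_{\sa}^{n+1}$.

Until we reach the theorem, $A$ and $B$ are separable and unital, and representations are unital and nonzero. A \emph{generic} element is one from a suitable comeagre set. We will repeatedly consider sets of tuples defined by the existence of a representation, possibly with a unit vector or an isometry, in which certain continuous expressions satisfy non-strict inequalities. Such sets are closed, as one sees by taking ultraproducts of representations.

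\begin{dfn}
Tuples $a\in A_{\sa}^{k}$ and $b\in B_{\sa}^{k}$ \emph{meet} if there are representations $\pi$ of $A$ and $\rho$ of $B$ on the same Hilbert space with $\pi(a_i)=\rho(b_i)$ for $i=1,\ldots,k$.
\end{dfn}

\begin{ex}
Let $J=[\lambda_0,\lambda_r]$ be an interval, with a partition $\Lambda=\{\lambda_0<\ldots<\lambda_r\}$. Define $s\colon\R\to\R$ by $s(t)=\lambda_{i-1}$ on $[\lambda_{i-1},\lambda_i)$ and $s(t)=t$ elsewhere. Let $\Gamma\subset\R^2$ be the staircase consisting of the graph of $s$ and the vertical segments $\{\lambda_i\}\times[\lambda_{i-1},\lambda_i]$. For large $m$, let $s_m$ be the continuous function which is affine on the intervals $[\lambda_i-\frac1m,\lambda_i]$, $i\ge 1$, and agrees with $s$ elsewhere. Note that $|s_m(t)-t|$ is bounded by the mesh of $\Lambda$.

If $(X_m)_m$ is a bounded sequence of self-adjoint operators, then the ultraproducts $X$ of $(X_m)_m$ and $Y$ of $(s_m(X_m))_m$ commute and have joint spectrum in $\Gamma$. This has two consequences. First,
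\begin{equation}\label{same}
h(X)=h(Y)\quad\text{for continuous $h$ which are constant on $J$.}
\end{equation}
Second, fix a continuous function $F$ which is strictly positive on $J\setminus\Lambda$ and zero elsewhere. If $h$ is continuous and equal to $1$ near $\Lambda$, then $s\cdot(1-h)$ is continuous, and
\begin{equation}\label{steps}
Y(1-h(X))=(s\cdot(1-h))(X),\qquad F(Y)=F(Y)h(X).
\end{equation}
\end{ex}

Our first lemma says that, in the presence of finite real rank, a sufficiently overdetermined system of linear equations can be violated in all representations at once. Suppose we are given elements $r_l,v_{jl}\in A$ for $0\le j\le n$ and $1\le l\le L$. Put $N=(n+1)L$ and
\[
\textstyle T_j(y)=\sum_{l}r_l\,y\,v_{jl}\qquad(y\in A).
\]
A pair $(\sigma,\xi)$ of a representation and a unit vector is \emph{$\theta$-admissible} if $\sigma(\sum_l r_lr_l^*)\ge1$ and, for all indices,
\[
\|\sigma(v_{jl})\|\le1,\qquad
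\|\sigma(v_{j'l'}^*v_{jl}-\delta_{jj'}\delta_{ll'})\xi\|\le\theta,\qquad
\|\sigma(r_{l'}v_{jl})\xi\|\le\theta .
\]
We write $\theta_N=1/(12N^3)$.

\begin{lemA}
Let $\rr(A)\le n$, $y\in A_{\sa}$ and $\epsilon>0$. Either of the following can be arranged with an element $z=w+w^*$, where $w\in\sum_{j,l}r_l^*Av_{jl}^*$ and $\|z\|\le 8N\epsilon$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\theta_N$-admissible pair satisfies $\max_j\|\sigma(T_j(y+z))\|\ge\epsilon$.
\item Provided that $\sum_l r_lr_l^*=1$, no $0$-admissible pair satisfies
\[
\sigma(T_j(y+z))\xi=\sigma(T_j(y+z))^*\xi=0\quad\text{for all }j.
\]
\end{enumerate}
\begin{proof}
Replace $r_l$ by $\max(1,\sum_{l'}r_{l'}r_{l'}^*)^{-1/2}r_l$, and $v_{jl}$ by $v_{jl}\max(1,|v_{jl}|)^{-1}$. It suffices to prove the lemma for the new elements and the originally admissible pairs. We may thus assume that all these elements are contractions, and that $\sigma(\sum_l r_lr_l^*)=1$ for the pairs under consideration.

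Let $S$ be the sum of the elements $E^*E$, where $E$ runs through the at most $2N^2$ error terms $v_{j'l'}^*v_{jl}-\delta_{jj'}\delta_{ll'}$ and $r_{l'}v_{jl}$. Put $\alpha=2N^2\theta_N^2$. Define positive contractions $p$ and $q$ by applying to $S$ continuous functions which are $1$ on $[0,\alpha]$ and $0$ beyond $2\alpha$, respectively $1$ on $[0,2\alpha]$ and $0$ beyond $4\alpha$. Then $qp=p$, and $\|Eq\|\le 3N\theta_N$ for each error term. For a $\theta_N$-admissible pair we have $\langle\sigma(S)\xi,\xi\rangle\le\alpha$, so $\sigma(p)$ fixes some unit vector. For a $0$-admissible pair, $\sigma(p)$ fixes $\xi$ itself.

For $x\in A^{n+1}$ put $w(x)=\sum_{j,l}r_l^*x_jv_{jl}^*$ and $z(x)=w(x)+w(x)^*$, and let
\[
\textstyle
\Psi_j(x)=\sum_{l,j',l'}\big(r_lr_{l'}^*\,x_{j'}\,(v_{j'l'}^*v_{jl}-\delta_{jj'}\delta_{ll'})\,q+r_lv_{j'l'}\,x_{j'}^*\,r_{l'}v_{jl}\,q\big).
\]
For admissible pairs, $\sigma(T_j(z(x))p)=\sigma((x_j+\Psi_j(x))p)$. With the maximum norm on $A^{n+1}$, the real linear map $\Psi$ has norm at most $2LN\cdot3N\theta_N\le\frac12$, so $\mathrm{id}+\Psi$ has an inverse of norm at most $2$. Write $t_j=T_j(y)$. It follows that for any $x'$ with $\|x'\|\le2\epsilon$ there is $z$ of the required form and size such that
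\begin{equation}\label{realise}
\sigma(T_j(y+z)p)=\sigma((t_j+x_j')p)\quad\text{for all $j$ and all admissible pairs.}
\end{equation}

By the assumption on the real rank, there are self-adjoint $d_j$ of norm at most $\epsilon$ and $\gamma>0$ such that the elements $c_j=t_jp+pt_j^*+d_j$ satisfy $\sum_jc_j^2\ge4(n+1)\gamma^2$. Put
\[
x_j^0=(1-\tfrac12p)d_j,\qquad t_j'=t_j+x_j^0,\qquad \tau_j=t_j'p .
\]
Then $\tau_j+\tau_j^*=c_j-(1-p)d_j(1-p)$. Hence, for every unit vector $\zeta$ fixed by $\sigma(p)$,
\begin{equation}\label{nonzero}
\max\nolimits_j\|\sigma(\tau_j+\tau_j^*)\zeta\|\ge2\gamma .
\end{equation}
Taking $x'=x^0$ in \eqref{realise} and $\zeta=\xi$ proves (b).

For (a) we have to amplify $\gamma$ to $\epsilon$. Let $k_j=\max(|\tau_j^*|,\gamma)^{-1}$, so that $u_j=k_j\tau_j$ is a contraction, and take $x_j'=x_j^0+\epsilon u_j$. Since $u_j^*\in pA$, equation \eqref{realise} gives
\[
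\sigma(T_j(y+z)u_j^*)=\sigma\big((t_j'p\,t_j'^*+\epsilon k_j|\tau_j^*|^2)\,k_j\big).
\]
Conjugation by $k_j^{1/2}$ turns the right hand side into a positive operator dominating $\epsilon\,\sigma(k_j^2|\tau_j^*|^2)$. By \eqref{nonzero} we have $\|\sigma(\tau_j)\|\ge\gamma$ for some $j$. For this $j$ the spectral radius, and hence the norm, is at least $\epsilon$.
\end{proof}
\end{lemA}

Admissible pairs are easy to come by in an infinite dimensional simple unital algebra $D$, which we always regard as irreducibly represented on a Hilbert space $H$. Since $D$ contains no nonzero compact operators, a nonzero hereditary subalgebra $G\subset D$ acts irreducibly on the infinite dimensional space $\overline{GH}$. By Kadison's transitivity theorem \cite[2.7.5]{Ped}, every operator on a finite dimensional subspace of $\overline{GH}$ extends to an element of $G$ reduced by that subspace. (Positive) contractions extend to (positive) contractions, and unitaries extend to unitaries in $1+G$. In particular, given orthonormal vectors $\xi_{jl}\in\overline{GH}$, with $\xi$ one of them, there are contractions $v_{jl}\in G$ with
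\begin{equation}\label{room}
v_{jl}\xi=\xi_{jl},\qquad v_{j'l'}^*v_{jl}\xi=\delta_{jj'}\delta_{ll'}\xi .
\end{equation}
We use the same letter for an element of $A$ and its image in a quotient.

\begin{lemB}
Let $\rr(A)\le n$. For generic $y\in A_{\sa}$, the following hold in every infinite dimensional simple quotient $D$ of $A$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The spectrum of $y$ has no isolated points.
\item Let $\lambda\in\Q$, $x\in D$ and $\delta>0$, and let $G\subset D$ be a nonzero hereditary subalgebra. Then there are a nonzero hereditary subalgebra $G'\subset G$ and a continuous $h\colon\R\to[0,1]$, equal to $1$ near $\lambda$, such that $\|h(y)x\zeta\|\le\delta\|\zeta\|$ for all $\zeta\in\overline{G'H}$.
\end{enumerate}
\begin{proof}
Fix a countable dense subset $A_0\subset A$. In each case we cover the exceptional elements by countably many nowhere dense sets.

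(i) Suppose the spectrum of $y$ in $D$ has an isolated point. Then it is contained in a set $K=(-\infty,\alpha]\cup[\alpha',\beta']\cup[\beta,\infty)$ with rational $\alpha<\alpha'<\beta'<\beta$, and meets the middle piece in exactly one point. Fix $\delta>0$ and a continuous real function $e$, depending only on $K$, such that $e$ is $1$ on the $\delta$-neighbourhood of the middle piece and $0$ on that of the outer pieces. For self-adjoint $f$, let $f_\pm(y)$ be the positive and negative parts of $e(y)fe(y)$.

In $D$, the element $e(y)$ is a nonzero projection on which $y$ is scalar, so $f_+(y)\,y\,f_-(y)=0$. Choose $f$, the real part of an element of $A_0$, with both $f_\pm(y)$ nonzero in $D$. Simplicity and \eqref{room} yield $L$ and $u_l,w_{jl}\in A_0$ such that the representation on $H$ is part of a $\theta_N$-admissible pair for
\[
r_l=u_lf_+(y),\qquad v_{jl}=f_-(y)w_{jl}.
\]
For fixed $K,f,u_l,w_{jl}$, let $Z$ be the closed set of all $y\in A_{\sa}$ for which there is such an admissible pair $(\sigma,\xi)$ with $\sigma(f_+(y)\,y\,f_-(y))=0$ and with the spectrum of $\sigma(y)$ in $K$.

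Given any $y$, take $z$ from Lemma~A(a), arbitrarily small and with $\|z\|<\delta$. Note that $z\in\overline{e(y)Ae(y)}$. Suppose that $(\sigma,\xi)$ witnesses $y+z\in Z$. The spectrum of $\sigma(y)$ lies within $\delta$ of $K$, so $P=\sigma(e(y))$ is a projection. As $\sigma(z)=P\sigma(z)P$ has norm less than $\delta$, we also have $\sigma(e(y+z))=P$. Thus $\sigma(f_\pm(y+z))=\sigma(f_\pm(y))$. So $(\sigma,\xi)$ is admissible for the elements $r_l,v_{jl}$ formed from $y$, and all $\sigma(T_j(y+z))$ vanish. This contradicts the choice of $z$, whence $Z$ is nowhere dense.

(ii) We first describe the nowhere dense sets. Fix $\lambda\in\Q$ and integers $L,W\ge1$, and put
\[
N=(n+1)L,\qquad R=4LW/\theta_N,\qquad \eta=1/(40LWRN).
\]
Fix $w_l,v_{jl}\in A_0$ with $\|w_l\|\le W$ and $\|v_{jl}\|\le1$. Let $Z$ be the set of those $y$ for which there is a pair $(\sigma,\xi)$ such that, with $\chi$ the projection onto the kernel of $\sigma(y-\lambda)$,
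\begin{equation}\label{Z}
\begin{aligned}
&\textstyle\sum_l\sigma(w_l)^*\chi\,\sigma(w_l)\ge4, &&\|(1-\chi)\sigma(v_{jl})\|\le\eta,\\
&\|\sigma(v_{j'l'}^*v_{jl}-\delta_{jj'}\delta_{ll'})\xi\|\le\theta_N, &&\|\sigma(w_{l'}^*v_{jl})\xi\|\le\theta_N/2 .
\end{aligned}
\end{equation}

Let $y_0\in A_{\sa}$ and $\epsilon>0$. Put $\kappa=9N\epsilon$ and
\[
c=\big(1-|y_0-\lambda|/(R\kappa)\big)_+,\qquad r_l=w_l^*c .
\]
Apply Lemma~A(a) to $y_0-\lambda$ to obtain $z$. We claim that no $y$ within $\epsilon/(2LW)$ of $y_0+z$ lies in $Z$. Suppose otherwise, and take $(\sigma,\xi)$ as in \eqref{Z}. Since $\|y-y_0\|\le\kappa$, we have $\|\sigma(y_0-\lambda)\chi\|\le\kappa$, and therefore
\[
\|\sigma(1-c)\chi\|\le1/R,\qquad \|c(y-\lambda)\|\le2R\kappa .
\]
The first estimate gives $\sigma(\sum_lr_lr_l^*)\ge(2-\sqrt L\,W/R)^2\ge1$, as well as
\[
\|\sigma(r_{l'}v_{jl})\xi\|\le\theta_N/2+W(1/R+\eta)\le\theta_N .
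\]
So $(\sigma,\xi)$ is $\theta_N$-admissible, and $\|\sigma(T_j(y-\lambda))\|\ge\epsilon/2$ for some $j$. On the other hand $\sigma(y-\lambda)\chi=0$, so the second estimate gives
\[
\|\sigma(T_j(y-\lambda))\|\le LW\cdot2R\kappa\cdot\eta<\epsilon/2 .
\]
This proves the claim, and $Z$ is nowhere dense.

Now suppose that (ii) fails for $y$, with data $D,\lambda,x,\delta,G$. We show that $y$ lies in one of the sets $Z$. Let $\chi$ be the projection onto the kernel of $y-\lambda$ in $H$, and let $\mu$ be the infimum of $\|\chi x\zeta\|^2$ over unit vectors $\zeta\in\overline{GH}$.

For $\beta>0$ there are $e\in G$, a unit vector $\zeta_0\in eH$ and a function $h$ as in (ii) with $\|h(y)x\zeta_0\|^2<\mu+\beta$. Put $t=\mu+\beta-x^*h(y)^2x$ and $d=e\,(e^*te)_+^{1/2}\in G$. Then $d^*td=(e^*te)_+^2$ is positive and nonzero. So $d\neq0$, and
\begin{equation}\label{pinch}
\mu\|\zeta\|^2\le\|\chi x\zeta\|^2\le\|h(y)x\zeta\|^2\le(\mu+\beta)\|\zeta\|^2\qquad(\zeta\in\overline{dH}).
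\end{equation}
As (ii) fails, this forces $\mu>0$.

Pick $0\ne e_0\in G$ and $u_1,\ldots,u_m\in D$ with $\sum_iu_i^*e_0^*e_0u_i=1$. The elements $w_i'=5\mu^{-1/2}xe_0u_i$ satisfy $\sum_iw_i'^*\chi w_i'\ge25$. Take $L=2m$ and an integer $W>\max_i\|w_i'\|$. These determine $\eta$, and only now do we choose $\beta<\mu\eta^2/4$, together with the corresponding $h$ and $d$. Let $G_1$ be the hereditary subalgebra generated by $h(y)xdd^*x^*h(y)$. By \eqref{pinch} it is nonzero, and since $\chi h(y)=\chi$ we have
\[
\|(1-\chi)\zeta\|\le\tfrac\eta2\|\zeta\|\qquad(\zeta\in\overline{G_1H}).
\]

Choose $\xi_{jl}$, $\xi$ and $v_{jl}\in G_1$ as in \eqref{room}. Let $K_0$ be the span of the $\xi_{jl}$, and let $K_1\subset\overline{G_1H}$ be orthogonal to $K_0$ and of the same dimension. Take a positive contraction $g\in G_1$ which is $1$ on $K_0$ and $0$ on $K_1$, and a unitary $u\in1+G_1$ with $u^*K_0=K_1$. Let $w_1,\ldots,w_L$ enumerate the elements $(1-g)w_i'$ and $ugw_i'$. Then each $w_l^*$ vanishes on $K_0$. Moreover, for $\zeta\in H$,
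\[
\|\chi w_i'\zeta\|\le\|\chi(1-g)w_i'\zeta\|+\|ugw_i'\zeta\|\le\|\chi(1-g)w_i'\zeta\|+2\|\chi ugw_i'\zeta\|,
\]
so $\sum_lw_l^*\chi w_l\ge5$. All conditions in \eqref{Z} now hold with room to spare. They still hold after lifting the $w_l$ and $v_{jl}$ to $A$ without increasing norms, and approximating from $A_0$. Hence $y\in Z$ for these data.
\end{proof}
\end{lemB}

We turn to matrix quotients. Fix $n\ge1$ and put $k=n+1$ and $M=7n+3$. Fix pairwise disjoint compact intervals $J,I_1,\ldots,I_M$ with rational endpoints. For each $i$, fix continuous functions $e_i,f_i\ge0$ with disjoint supports contained in $I_i$. Finally, fix $L\ge1$ and, from now on, put $N=(n+1)(L+1)$.

\begin{dfn}
With respect to these data, $a\in A_{\sa}^k$ is \emph{spread} if
\begin{enumerate}[label=(\roman*)]
\item for each $i$ there are $u_1,\ldots,u_L\in A$ with $\sum_lu_lf_i(a_1)^2u_l^*=1$,
\item in every representation, each $e_i(a_1)$ has rank greater than $N$,
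\item in every representation, the spectrum of $a_1$ meets the interior of $J$.
\end{enumerate}
\end{dfn}

For the next two lemmas, let $U\subset A_{\sa}^k$ and $V\subset B_{\sa}^k$ be nonempty bounded open sets of spread tuples. Let $\U$ be the universal unital C$^*$-algebra generated by self-adjoint elements $x_1,x_2$ whose norms are at most a common bound for $U$ and $V$. Every $w\in\U$ can be evaluated at the first two entries of a tuple; we write $w(a)$ and $w(b)$ for the results.

Let $\U_J\subset\U$ be generated by $x_2$ and the elements $h(x_1)$, with $h$ continuous and constant on $J$. By \eqref{same}, this is the part which the staircase leaves alone. Let $\U_J^\flat\subset\U_J$ be generated by the same elements $h(x_1)$ and by the products $h(x_1)x_2h'(x_1)$, where $h$ and $h'$ are constant on $J$ and, for each $i$, at least one of them vanishes on $I_i$. Thus $\U_J^\flat$ does not see the diagonal blocks of $x_2$ over the intervals $I_i$. The idea of the next proof is that in a matrix quotient of $B$ one of these blocks is determined by $\U_J^\flat$, and that Lemma~A can destroy such a relation in $A$.

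\begin{lemC}
Let $\rr(A),\rr(B)\le n$. For generic $(a,b)\in U\times V$, there is no triple consisting of a representation $\pi$ of $A$, a finite dimensional irreducible representation $\rho$ of $B$, and an isometry $\iota$ such that
\begin{equation}\label{intertwine}
\pi(w(a))\,\iota=\iota\,\rho(w(b))\qquad(w\in\U_J).
\end{equation}
\begin{proof}
By local triviality of homogeneous algebras \cite{Fell}, there are countably many surjections $B\to C(Y,M_d)$, with $Y$ compact and metrisable, whose point evaluations exhaust the finite dimensional irreducible representations up to equivalence. Fix one of them. By \cite{BE} we have $\rr(C(Y,M_d))=\lceil\dim Y/(2d-1)\rceil$, so $\dim Y\le2nd$. The pairs $(a,b)$ admitting \eqref{intertwine} with $\rho$ an evaluation at a point of $Y$ form a relatively closed set. It therefore suffices to show that, for generic $b$, the corresponding set of tuples $a$ is nowhere dense.

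\emph{Step 1: General position.} For a pair $x=(x_1,x_2)$ of self-adjoint $d\times d$ matrices, let $E_i$ be the spectral projection of $x_1$ for $I_i$, and put
\[
\textstyle E_0=1-\sum_{i=1}^ME_i,\qquad m=x_2+\sum_{i=1}^ME_i(x_1-x_2)E_i .
\]
Given two such pairs satisfying the norm bound, there are elements of $\U_J^\flat$ which evaluate to $E_0,\ldots,E_M,m$ at both. Call a subspace of $\C^d$ \emph{reducing} if it is invariant under $E_0,\ldots,E_M,m$. Its \emph{width} is the number of $E_i$, $0\le i\le M$, which do not vanish on it. Two reducing subspaces are \emph{equivalent} if a unitary between them intertwines the respective operators $E_0,\ldots,E_M,m$. We claim that for generic $b$ the pairs $(b_1(y),b_2(y))$, $y\in Y$, have two properties:
\begin{enumerate}[label=(G\arabic*)]
\item if $W$ is reducing and $\dim W\ge d/3$, then $W^\perp$ has width at most $3n+1$;
\item no two distinct points of $Y$ have equivalent reducing subspaces of width at least $4n+2$.
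\end{enumerate}

Both exceptional sets of matrices are semialgebraic, and we estimate their codimensions; see \cite[Section~2.8]{BCR} for the dimension theory. Once the projections $E_i$, of ranks $d_i$, are fixed, $x\mapsto m$ is a linear surjection from the pairs with $x_1$ commuting with the $E_i$ onto the self-adjoint matrices. So it suffices to count conditions on $m$.

For (G1), put $p_i=\dim E_iW$ and $q_i=d_i-p_i$, with sums $p$ and $q$. The choice of $W$ involves $2\sum_ip_iq_i$ real parameters, and invariance under $m$ imposes $2pq$ conditions. If $W^\perp$ has width at least $3n+2$, the codimension is thus at least
\[
\textstyle 2\sum_ip_i(q-q_i)\ge2(3n+1)d/3>2nd .
\]
For (G2), fix the second pair of matrices. Up to equivalence it has finitely many reducing subspaces $W$. With $p_i$ and $p$ as before, the isometries $W\to\C^d$ which intertwine the $E_i$ depend on $\sum_i(2d_ip_i-p_i^2)$ parameters, and intertwining $m$ imposes $2dp-p^2$ conditions. If $W$ has width at least $4n+2$, the codimension is at least
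\[
\textstyle \sum_i(2d_i-p_i)(p-p_i)\ge(4n+1)d>4nd .
\]

Now recall that a generic map from $Y$ to a Euclidean space misses a given semialgebraic set of codimension greater than $\dim Y$: approximate by a map into a polyhedron of dimension at most $\dim Y$, and translate slightly. In the same way, for disjoint compact $Y_1,Y_2\subset Y$, the product of two generic maps on $Y_1$ and $Y_2$ misses a given semialgebraic set of codimension greater than $2\dim Y$. Countably many products $Y_1\times Y_2$ cover the complement of the diagonal, and the claim follows. We fix such a tuple $b$.

\emph{Step 2: A local relation.} Let $y_0\in Y$. At $y_0$ there is a minimal reducing subspace $W$ of dimension at least $d/3$. Indeed, otherwise some reducing subspace and its complement would both have dimension at least $d/3$. By (G1), $\C^d$ would have width at most $6n+2<M$, whereas $E_1,\ldots,E_M$ are nonzero because $b$ is spread. By (G1) again, $W$ contains the range of $E_j$ for at least $M-(3n+1)=4n+2$ indices $j\ge1$. Fix one such index $i$.

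Choose a continuous function $h$ with values in $[0,1]$ which is $1$ near $I_i$, and which vanishes on $J$ and near the eigenvalues of $b_1(y_0)$ outside $I_i$. On a small compact neighbourhood $Y'$ of $y_0$, the element $Q=h(b_1)$ is a projection, with $Q(y_0)=E_i$. Let $C\subset C(Y',M_d)$ be the image of $\U_J^\flat$. At $y_0$ the algebra $QCQ$ acts irreducibly on the range of $Q$, and $e_j(b_1)CQ$ is nonzero for each of the indices $j$ above. After shrinking $Y'$, both statements hold at every point of $Y'$.

The evaluations of $QCQ$ at distinct points are inequivalent. Otherwise the representations of $C$ on the subspaces spanned by $C(y)Q(y)\C^d$ would be equivalent for two distinct points $y$, and these subspaces are reducing of width at least $4n+2$, contrary to (G2). The Stone--Weierstrass theorem for liminal algebras \cite[11.1]{Dix} now gives
\[
QCQ=Q\,C(Y',M_d)\,Q .
\]
So there is a self-adjoint $P\in\U_J^\flat$ with $P(b)=Qb_2Q$ on $Y'$. In particular,
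\begin{equation}\label{relation}
g(b_1)\,(b_2-P(b))\,e_i(b_1)=0\quad\text{on $Y'$, for }g\in\{e_i,f_i\}.
\end{equation}
Since $e_i(b_1)$ has rank greater than $N$, we may shrink $Y'$ once more and use Gram--Schmidt orthonormalisation to find $N+1$ contractions in $e_i(x_1)\U_J^\flat$ whose values at $b$ are, on $Y'$, partial isometries with orthogonal ranges and a common rank one initial projection. We label them $v_*$ and $v_{jl}$, for $0\le j\le n$ and $0\le l\le L$.

\emph{Step 3: Destroying the relation.} Finitely many such sets $Y'$ cover $Y$. So it remains to show that the relatively closed set of $a\in U$ admitting \eqref{intertwine} at a point of $Y'$ has empty interior.

Let $a\in U$, and choose $u_l$ with $\sum_{l=1}^Lu_lf_i(a_1)^2u_l^*=1$. Put
\[
r_0=v_*(a)^*,\qquad r_l=(1-v_*(a)^*v_*(a))^{1/2}\,u_l\,f_i(a_1)\quad(1\le l\le L),
\]
so that $\sum_{l=0}^Lr_lr_l^*=1$. Apply Lemma~A(b) to these $L+1$ elements, the $v_{jl}(a)$, and $a_2-P(a)$. We obtain an arbitrarily small $z$. Let $a'\in U$ be $a$ with $a_2$ replaced by $a_2+z$. By the form of $z$, it is annihilated on either side by every function of $a_1$ which vanishes on $I_i$. Hence $w(a')=w(a)$ for all $w\in\U_J^\flat$.

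Suppose that \eqref{intertwine} holds for $a'$ at a point of $Y'$. Let $\xi$ be the image under $\iota$ of a unit vector in the common initial space from Step~2. The pair $(\pi,\xi)$ is $0$-admissible, by orthogonality of the ranges and because $f_ie_i=0$. Write $t=a_2+z-P(a)$, which is the value of $x_2-P\in\U_J$ at $a'$. By \eqref{relation} and \eqref{intertwine},
\[
\pi(r_l\,t\,v_{jl}(a))\xi=0\quad(0\le l\le L),\qquad \pi(v_{j0}(a)^*\,t\,r_0^*)\xi=0 .
\]
For $l\ge1$ we have $\pi(r_l^*)\xi=0$, since $\pi(v_*(a)^*v_*(a))\xi=\xi$. So $\pi(T_j(t))$ and its adjoint both annihilate $\xi$ for all $j$, contrary to the choice of $z$.
\end{proof}
\end{lemC}

Everything is now in place for the deformation.

\begin{lemD}
If $\gr(A),\gr(B)\le n$, then some pair in $U\times V$ does not meet.
\begin{proof}
Suppose that all pairs meet. By (T1) and (T2) we can choose $(a,b)\in U\times V$ such that $b$ generates $B$, both $a_1$ and $b_1$ satisfy Lemma~B, and Lemma~C holds both as stated and with the roles of $A$ and $B$ exchanged.

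Choose a rational partition $\Lambda$ of $J$ so fine that $(s_m(a_1),a_2,\ldots,a_k)\in U$ for all large $m$, with $s_m$ as in the example. Each of these tuples meets $b$. Taking ultraproducts, we obtain representations $\pi$ and $\rho$ on one Hilbert space such that $\pi(a_i)=\rho(b_i)$ for $i\ge2$, while $X=\pi(a_1)$ and $Y=\rho(b_1)$ satisfy \eqref{same} and \eqref{steps}.

By \eqref{same}, $\pi(w(a))=\rho(w(b))$ for $w\in\U_J$. These operators form a common subalgebra of $\pi(A)$ and $\rho(B)$. A finite dimensional irreducible representation of $\rho(B)$ could be restricted to this subalgebra and then extended to a representation of $\pi(A)$ on a larger space \cite[2.10.2]{Dix}, which would give \eqref{intertwine}. Hence all simple quotients of $\rho(B)$ are infinite dimensional. By symmetry, the same holds for $\pi(A)$.

In each simple quotient of $\rho(B)$, the spectrum of $b_1$ meets the interior of $J$, and by Lemma~B(i) it has no isolated points. So it meets $J\setminus\Lambda$. This means that $F(Y)$ lies in no maximal ideal of $\rho(B)$, and there are $c_1,\ldots,c_q\in B$ with
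\begin{equation}\label{full}
\textstyle\sum_\nu\rho(c_\nu)^*F(Y)^2\rho(c_\nu)\ge1 .
\end{equation}

We construct a vector which violates \eqref{full}. Let $D$ be a simple quotient of $\pi(A)$, irreducibly represented on $H$. Extend this representation to $\mathrm{C}^*(\pi(A),\rho(B))$ on a Hilbert space containing $H$. We keep writing $\pi,\rho,X,Y$ for the resulting operators; all relations above persist.

Let $B_0$ be the set of $c\in B$ with the following property: for every $\delta>0$ and every nonzero hereditary subalgebra $G\subset D$ there are $x\in A$ and a nonzero hereditary subalgebra $G'\subset G$ with
\[
\|\rho(c)\zeta-\pi(x)\zeta\|\le\delta\|\zeta\|\qquad(\zeta\in\overline{G'H}).
\]
Since hereditary subalgebras can be shrunk repeatedly, $B_0$ is a closed linear subspace. It contains $1$, and is invariant under left multiplication by $b_i$ for $i\ge2$.

Given $c\in B_0$, with $x$ and $G'$ as above, apply Lemma~B(ii) successively to the points of $\Lambda$, and take the maximum of the resulting functions. This yields $h$, equal to $1$ near $\Lambda$, and a nonzero hereditary subalgebra $G''\subset G'$ with $\|h(X)\pi(x)\zeta\|\le\delta\|\zeta\|$ on $\overline{G''H}$. For $\zeta\in\overline{G''H}$, the identities \eqref{steps} give
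\begin{align*}
\big\|\rho(b_1c)\zeta-\pi\big((s\cdot(1-h))(a_1)\,x\big)\zeta\big\|&\le2\delta\|b_1\|\|\zeta\|,\\
\|F(Y)\rho(c)\zeta\|&\le2\delta\|F\|\|\zeta\| .
\end{align*}
The first line shows that $b_1B_0\subset B_0$. As $b$ generates $B$, we conclude that $B_0=B$. The second line can therefore be applied successively to $c_1,\ldots,c_q$. For small $\delta$ this contradicts \eqref{full}.
\end{proof}
\end{lemD}

\begin{thm}
For all $\textup{C}^*$-algebras $A$ and $B$ we have
\[
\gr(A\oplus B)=\max\{\gr(A),\gr(B)\}.
\]
\begin{proof}
Both summands are quotients, so one inequality follows from (T3). For the other, suppose that $\gr(A),\gr(B)\le n<\infty$. The algebra $A\oplus B$ is an ideal in the direct sum of the unitisations, so by (T3) we may assume that $A$ and $B$ are separable and unital. If $n=0$, they are commutative by (T1), and (T4) applies. Let $n\ge1$ and $k=n+1$.

Let $B_d$ be the largest quotient of $B$ whose irreducible representations have dimension at most $d$. By (T1)--(T4) and Lemma~B, there is a comeagre set of pairs $(a,b)\in A_{\sa}^k\times B_{\sa}^k$ such that $a$ generates $A$, $b$ generates $B$, the image of $a\oplus b$ generates $A\oplus B_d$ for every $d$, and $a_1$ satisfies Lemma~B(i). We show that those among them which fail to generate $A\oplus B$ form a meagre set.

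Let $(a,b)$ be such a pair. The algebra $\mathrm{C}^*(a\oplus b)$ maps onto both summands, so it is the pullback of $A$ and $B$ over a common quotient. This quotient is nonzero because $a\oplus b$ does not generate. Hence there are surjections of $A$ and $B$ onto a simple unital algebra $D$ under which $a$ and $b$ have the same image. Since all $A\oplus B_d$ are generated, $D$ is infinite dimensional. So the spectrum $K$ of $a_1$ in $D$ has no isolated points.

We can therefore choose pairwise disjoint rational compact intervals $J,I_1,\ldots,I_M$ whose interiors meet $K$. We can also choose tent functions $e_i,f_i$ with rational vertices and disjoint supports in $I_i$, none of which vanishes identically on $K$. As $D$ is simple, there is $L$ such that condition (i) for being spread holds in $D$. This determines $N=(n+1)(L+1)$. Let $\mathcal F$ consist of the $f_i$, of one tent function supported in $J$, and, for each $i$, of $N+1$ tent functions with disjoint supports in $\{e_i>0\}$. All of these are to have rational vertices and to be nonzero on $K$.

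For $g\in\mathcal F$, choose finitely many $u_{g,l}\in A$ and $u_{g,l}'\in B$ from fixed countable dense sets, $L$ of each if $g$ is one of the $f_i$, such that
\[
\textstyle S_g(a)=\sum_lu_{g,l}\,g(a_1)^2u_{g,l}^*\qquad\text{and}\qquad S_g'(b)=\sum_lu_{g,l}'\,g(b_1)^2u_{g,l}'^*
\]
are at least $3$ in $D$. For fixed data of this kind, let $Z$ be the closed set of all pairs which meet by way of representations satisfying $\pi(S_g(a))\ge3$ and $\rho(S_g'(b))\ge3$ for all $g\in\mathcal F$. Our pair belongs to $Z$, and there are only countably many such sets. It remains to check that they have empty interior.

Suppose that $Z$ contains a product $U_0\times V_0$ of bounded open neighbourhoods of tuples $a^0$ and $b^0$. We may assume that $\|S_g(a)-S_g(a^0)\|<1$ on $U_0$ for all $g\in\mathcal F$, and likewise on $V_0$. Let $\bar A$ be the quotient of $A$ by the ideal generated by the elements $(2-S_g(a^0))_+$, and define $\bar B$ in the same way. The representations witnessing that a pair in $U_0\times V_0$ lies in $Z$ factor through $\bar A$ and $\bar B$. So the images $U\subset\bar A_{\sa}^k$ and $V\subset\bar B_{\sa}^k$ of $U_0$ and $V_0$ are nonempty bounded open sets, and every pair in $U\times V$ meets. In these quotients $S_g(a)\ge1$ and $S_g'(b)\ge1$ for all $a\in U$ and $b\in V$. By the choice of $\mathcal F$, all these tuples are spread. Since $\gr(\bar A),\gr(\bar B)\le n$, this contradicts Lemma~D.

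Thus a generic $k$-tuple generates $A\oplus B$, and $\gr(A\oplus B)\le n$ by (T1).
\end{proof}
\end{thm}

\end{document}
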